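\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fH}{\mathfrak{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}

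\begin{document}

\title{Supersymmetric field theories from Lie algebras on the nilpotence variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pure spinor superfield formalism assigns a supermultiplet to each graded module over the ring of functions on the nilpotence variety. The minimal free resolution of the module is known to give the component fields and their non-derivative supersymmetry transformations. We extend this to a classification of interacting Lagrangian theories. Scale-invariant supersymmetric BV actions on the component fields, up to local canonical transformations, correspond bijectively to metric Lie algebra structures on the module, which has to be Cohen--Macaulay. These data fix all derivative terms, vertices and closure terms, and the action is a polynomial whose degree is at most the codimension of the module plus three. For arbitrary multiplets and couplings, we identify interactions with homotopy Lie brackets over the cochains of the supertranslation algebra. Finally, we prove that in dimension at least three exactly two super-Poincar\'e algebras have a nilpotence variety that is Gorenstein but not a complete intersection: those of ten-dimensional super Yang--Mills theory and of eleven-dimensional supergravity.
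\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A supersymmetric field theory is usually assembled in stages. One lists the fields, finds linear supersymmetry transformations and a free action, and then corrects both order by order until the action is invariant and the algebra closes. Each stage involves an ansatz and a calculation with gamma matrices. Nothing in the procedure guarantees that it will succeed, that it will stop, or that its outcome is unique.

The pure spinor superfield formalism~\cite{Ber01,Ced} offers a different starting point. The square-zero supercharges form an affine scheme $Y$, the nilpotence variety~\cite{NV}. Eager, Hahner, Saberi and Williams~\cite{EHSW} present the formalism as a construction that turns a graded $\cO_Y$-module $\Gamma$ into a multiplet. Its component fields are the generators of the minimal free resolution of $\Gamma$. They show that the differential of the resolution gives the linear, non-derivative part of the supersymmetry transformations, as Berkovits had conjectured~\cite{Ber02}, and that the component fields carry a pairing when $\Gamma$ is a Gorenstein ring. Derivative terms and interactions are computed there in examples, and the compatibility of the pairing with these terms is not established in general.

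The linear theory has since been developed much further. Elliott, Hahner and Saberi~\cite{EHS} proved that multiplets are equivalent to dg modules over the cochains of the supertranslation algebra. Duality, matrix factorizations and superspace constraints are studied in~\cite{HNSW,ENSW,HS}. Less is known about interactions. A product on $\Gamma$ can be transferred to the component fields, compatibly with supersymmetry~\cite{MS,CJPS,Jon}. Actions are known for particular models, typically with the help of non-minimal variables~\cite{Ced,Ced3d}. For ten-dimensional Yang--Mills theory, the self-duality of the transferred structure that a supersymmetric component action requires was found in~\cite{AKLL} by evaluating the diagrams one at a time. Extending the equivalence to brackets and pairings is proposed as a further direction in the introduction of~\cite{EHS}.

The main result of this note, Theorem~\ref{thm:main}, is a bijection of equivalence classes
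\begin{equation}\label{eq:main}
\left\{\begin{array}{c}\text{scale-invariant supersymmetric actions}\\ \text{on the component fields of }\Gamma\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{metric Lie algebra}\\ \text{structures on }\Gamma\end{array}\right\}.
\end{equation}
An object on the left is a local solution of the supersymmetry-equivariant master equation. It includes kinetic terms, vertices, gauge transformations, and nonlinear supersymmetry transformations with all of their closure terms. An object on the right is an $\cO_Y$-bilinear Lie bracket together with an invariant self-duality of the Cohen--Macaulay module $\Gamma$; it involves neither derivatives nor homotopies. The result holds for every supertranslation algebra. The theories it covers include maximally supersymmetric Yang--Mills theory in each dimension and the Chern--Simons-matter theories of Gaiotto and Witten~\cite{GW}.

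We fix definitions in~\S\ref{sec:prelim}. In~\S\ref{sec:free} we prove a vanishing lemma for supersymmetric polydifferential operators and recover the whole free multiplet from the resolution. In~\S\ref{sec:int} we classify interactions. We do this first in the scale-invariant case, and then for arbitrary couplings on multiplets that need not come from an ordinary module. Pairings and actions are treated in~\S\ref{sec:theories}. One consequence is that the multiplet of a quotient ring of $\cO_Y$ has an invariant pairing if and only if the ring is Gorenstein. In~\S\ref{sec:gor} we determine the super-Poincar\'e algebras for which $\cO_Y$ has this property without being a complete intersection. Examples are collected in~\S\ref{sec:ex}.

The methods have several precedents. The treatment of interactions by obstruction theory follows Barnich and Henneaux~\cite{BaH}. The derivative terms of a free multiplet turn out to be the higher homotopies of Shamash and Eisenbud~\cite{Sha,Eis}. At zero momentum, and for associative rather than Lie structures, homotopy algebra structures on resolutions were constructed by Burke~\cite{Bur}. Cyclic ones were constructed by Briggs, Cameron, Letz and Pollitz for Gorenstein rings of odd codimension~\cite[Theorem~5.7]{BCLP}. What makes~\eqref{eq:main} possible is that a derivative has homological degree $-2$, so that arguments of this kind control the entire local field theory.

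\section{Preliminaries}
\label{sec:prelim}

\subsection{Gradings and conventions}
We work over $\C$. Let $\ft=\ft_1\oplus\ft_2$ be a finite-dimensional graded super Lie algebra, with odd part $\ft_1$, central even part $\ft_2=V$ of dimension $d$, and structure constants $\gamma^\mu_{\alpha\beta}$. Spacetime is a real form $X$ of $V$, with coordinates $x^\mu$, and we write $p_\mu=\partial/\partial x^\mu$. Let $\lambda^\alpha$ be commuting coordinates on $\ft_1$, and put
\begin{equation}
R=\C[\lambda],\qquad q^\mu=\gamma^\mu_{\alpha\beta}\lambda^\alpha\lambda^\beta,\qquad \cO_Y=R/(q^1,\dots,q^d),\qquad W=q^\mu p_\mu .
\end{equation}
The Chevalley--Eilenberg algebra of $\ft$ is $K=R\otimes\wedge[v^1,\dots,v^d]$, with $d_Kv^\mu=q^\mu$.

All objects carry a \emph{homological degree} $i$ and a \emph{weight} $j$. The pair $(i,j)$ is the bidegree, and $j-i$ is the \emph{ghost degree}. With $\theta^\alpha$ the odd coordinates of superspace, the assignments are
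\begin{equation}
\begin{array}{c|ccccc}
 & \lambda & \theta & v & x & p\\ \hline
\text{homological degree} & 0&1&1&2&-2\\
\text{weight} & 1&1&2&2&-2\\
\text{ghost degree} & 1&0&1&0&0
\end{array}
\end{equation}
Differentials have bidegree $(-1,0)$. We use the $L_\infty$ convention, in which gauge parameters have ghost degree zero and physical fields have ghost degree one.

To accommodate matter fields, we allow an additional $\Z/2$-grading for which all the variables in the table are even; $\Pi$ denotes its reversal. Intrinsic parity is the sum of this grading and the weight. Koszul signs are governed by the sum of this grading and the homological degree. The words symmetric, antisymmetric and Lie are always meant in the graded sense.

We also fix a reductive group $G$ acting on $\ft$. It may be the product of the Lorentz and $R$-symmetry groups, or it may be trivial. All structures are understood to be $G$-invariant. Since taking invariants is exact, every choice made below can be made equivariantly and homogeneously. By a \emph{module} we mean a nonzero, finitely generated, weight-graded, $G$-equivariant $\cO_Y$-module, placed in homological degree zero. For standard commutative algebra we refer to~\cite{BH}.

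\subsection{Multiplets}
It is convenient to collect all of the structure of a multiplet in a single operator.

\begin{dfn}
A \emph{multiplet} is a finite-dimensional bigraded representation $F$ of $G$, together with an odd element $\sigma\in\End(F)\otimes R[p]$ of bidegree $(-1,0)$ such that
\begin{equation}\label{eq:mf}
\sigma^2=W .
\end{equation}
An \emph{isomorphism} of multiplets is an invertible even element $g\in\Hom(F,F')\otimes R[p]$ of bidegree $(0,0)$ with $g\sigma=\sigma'g$.
\end{dfn}

The fields are the elements of $C^\infty(X)\otimes F$. The $\lambda$-independent part of $\sigma$ is the BRST or BV differential. The part linear in $\lambda$ gives the supersymmetry transformations, and the parts of higher degree give the closure terms. To compare with~\cite{EHSW}, set
\begin{equation}\label{eq:delta}
\delta=d_K-v^\mu p_\mu,\qquad\text{so that}\qquad \delta^2=-W .
\end{equation}
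Since $\delta$ anticommutes with $\sigma$, equation~\eqref{eq:mf} says that $\sigma+\delta$ is a differential on $K\otimes C^\infty(X)\otimes F$. This is the Maurer--Cartan equation for a local $L_\infty$ action of $\ft$ in which translations act geometrically.

We write $\sigma=\sum_s\sigma_s$, where $\sigma_s$ has degree $s$ in $p$. Then $\sigma_0^2=0$.

\begin{dfn}
A \emph{model} of a module $\Gamma$ is a multiplet $(F,\sigma)$, together with an augmentation that makes $L=(F\otimes R,\sigma_0)$ a minimal free resolution of $\Gamma$ over $R$.
\end{dfn}

We will see in~\S\ref{sec:free} that the models of $\Gamma$ are exactly its component-field multiplets, up to isomorphism.

\begin{rmk}\label{rmk:nil}
The part of $\End(F)\otimes R[p]$ of bidegree $(0,0)$ is finite-dimensional, so its elements have bounded degree in $\lambda$ and $p$. An element $N$ of this bidegree without constant term is therefore nilpotent. In particular, $(1+N)^{-1}$ and $(1+N)^{\pm1/2}$ are polynomials in $N$.
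\end{rmk}

\subsection{Local operations and interactions}
Given multiplets $F_1,\dots,F_n$ and $F$, let
\begin{equation}
\cP(F_1,\dots,F_n;F)=\Hom(F_1\otimes\dots\otimes F_n,F)\otimes R[p^{(1)},\dots,p^{(n)}],
\end{equation}
where $p^{(a)}$ differentiates the $a$-th argument. These are the translation-invariant polydifferential operators that depend polynomially on $\lambda$. Define
\begin{equation}
\partial f=\sigma\circ f-(-1)^{|f|}\sum_{a=1}^n f\circ_a\sigma ,
\end{equation}
where $\circ_a$ is composition in the $a$-th argument. By the Leibniz rule, $W\circ f=\sum_a f\circ_aW$, and hence $\partial^2=0$. When all the multiplets coincide we write $\cP(n)$.

Let $\widetilde\fX^a_n\subset\cP(n)$ consist of the $G$-invariant antisymmetric operators of ghost degree $a+1-n$ and even intrinsic parity. These are the local vector fields of degree $a$ on the space of fields whose coefficients have polynomial degree $n$. The bracket of vector fields satisfies $[\widetilde\fX_m,\widetilde\fX_n]\subset\widetilde\fX_{m+n-1}$. The element $W\in\widetilde\fX^2_1$ is central, and $\partial=[\sigma,-]$. We write $\fX^a_n\subset\widetilde\fX^a_n$ for the part of weight zero. Its elements have homological degree $n-1-a$.

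\begin{dfn}
An \emph{interaction} on a multiplet is an element $\cQ=\sigma+\sum_{n\ge2}\ell_n$, with $\ell_n\in\widetilde\fX^1_n$, such that
\begin{equation}\label{eq:int}
\tfrac12[\cQ,\cQ]=W .
\end{equation}
Two interactions are \emph{gauge equivalent} if they are related by $e^{\ad u}$ with $u\in\prod_{n\ge2}\widetilde\fX^0_n$. An interaction is \emph{scale-invariant} if every $\ell_n$ has weight zero; in that case we also require $u$ to have weight zero.
\end{dfn}

At $\lambda=0$, an interaction is a local $L_\infty$ structure on the fields, which encodes nonlinear gauge transformations and field equations. The remaining terms are a homotopy action of supersymmetry on this structure. That action is allowed to be nonlinear, as it must be in a nonabelian gauge theory. Isomorphisms of multiplets and gauge equivalences are the linear and nonlinear local field redefinitions.

\subsection{Pairings and actions}
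A \emph{pairing} on $F$ is a homogeneous, nondegenerate, symmetric bilinear form $\langle-,-\rangle\colon F\otimes F\to\C$. Given a pairing, we attach to $f\in\cP(n)$ the functional
\begin{equation}\label{eq:func}
(\Phi_1,\dots,\Phi_{n+1})\longmapsto\int_X\langle f(\Phi_1,\dots,\Phi_n),\Phi_{n+1}\rangle
\end{equation}
of compactly supported fields. By integration by parts, every translation-invariant $(n+1)$-linear local functional with coefficients in $R$ has this form for a unique $f$. The symmetric group $S_{n+1}$ therefore acts on $\cP(n)$. We call $f\in\fX_n$ \emph{Hamiltonian} if~\eqref{eq:func} is totally antisymmetric. These elements form a graded Lie subalgebra $\fH\subset\fX$ that contains $W$. For $n=1$ they are the formally skew-adjoint operators. The pairing is \emph{invariant} if $\sigma$ is Hamiltonian.

\begin{dfn}
A \emph{scale-invariant theory} is a multiplet with an invariant pairing and a scale-invariant interaction whose terms are all Hamiltonian. Two theories are \emph{canonically equivalent} if they are related by an isomorphism of multiplets that preserves $\int_X\langle-,-\rangle$, followed by a gauge equivalence with Hamiltonian generator.
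\end{dfn}

With $\ell_1=\sigma$, the action of such a theory is
\begin{equation}\label{eq:action}
S(\Phi;\lambda)=\sum_{n\ge1}\frac1{(n+1)!}\int_X\langle\ell_n(\Phi,\dots,\Phi),\Phi\rangle .
\end{equation}
If $P_\mu$ denotes the Hamiltonian of $p_\mu$, then~\eqref{eq:int} reads $\frac12\{S,S\}=q^\mu P_\mu$. Equivalently, $S-v^\mu P_\mu$ solves the $\ft$-equivariant master equation.

When the pairing has ghost degree $-3$ and even intrinsic parity, this is a BV datum as in~\cite[\S2.5]{EHSW}, with nonlinear supersymmetry transformations allowed. Our results hold for pairings of any degree. The pairing may also have nonzero weight, so scale invariance refers to the field equations. Yang--Mills theory is scale-invariant in this sense in every dimension.

\section{Multiplets from free resolutions}
\label{sec:free}

\subsection{A vanishing lemma}
Most of what follows rests on one observation.

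\begin{lem}\label{lem:key}
Let $F_1,\dots,F_n,F$ be models of $\Gamma_1,\dots,\Gamma_n,\Gamma$, and let $\cP=\cP(F_1,\dots,F_n;F)$. Then $H_i(\cP)=0$ for $i>0$. Setting all $p^{(a)}$ to zero and passing to homology gives an isomorphism
\begin{equation}
H_0(\cP)\cong\Hom_R(\Gamma_1\otimes_R\dots\otimes_R\Gamma_n,\Gamma),
\end{equation}
which is compatible with composition and with permutations of the arguments.
\end{lem}

\begin{proof}
The complex $C=L_1\otimes_R\dots\otimes_RL_n$ is a bounded complex of free modules in nonnegative degrees, and $H_0(C)=\Gamma_1\otimes_R\dots\otimes_R\Gamma_n$. Thus $\Hom_R(C,L)$ is quasi-isomorphic to $\Hom_R(C,\Gamma)$. It follows that its homology vanishes in positive degrees and equals $\Hom_R(H_0(C),\Gamma)$ in degree zero.

Filter $\cP$ by the total degree $s$ in the variables $p^{(a)}$. The differential does not decrease $s$, and the filtration is finite in each homological degree. The $s$-th graded piece is a sum of copies of $\Hom_R(C,L)$, shifted down by $2s$. The subcomplex with $s\ge1$ therefore has homology only in degrees $\le-2$. By the long exact sequence, the projection $\cP\to\Hom_R(C,L)$ is an isomorphism on homology in degrees $\ge0$. This projection respects composition and permutations.
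\end{proof}

For a model of $\Gamma$, we can take the antisymmetric invariants of weight zero. This gives
\begin{equation}\label{eq:van}
H^a(\fX_n)=0\quad\text{for }a<n-1,\qquad H^{n-1}(\fX_n)=\Hom_R(\wedge^n_R\Gamma,\Gamma)_0 ,
\end{equation}
where the subscript denotes even, $G$-invariant maps of weight zero.

\subsection{The derivative terms}

\begin{prop}\label{prop:free}
Let $\Gamma$ be a module.
\begin{enumerate}
\item The differential of any minimal free resolution $L=F\otimes R$ of $\Gamma$ is the term $\sigma_0$ of a model.
\item Given models of $\Gamma$ and $\Gamma'$, every isomorphism $\Gamma\to\Gamma'$ is induced by an isomorphism of multiplets.
\end{enumerate}
\end{prop}

\begin{proof}
The first part is the construction of higher homotopies in~\cite[\S7]{Eis}. We recall it because we will need a variant. Let $s\ge1$, and suppose that $\sigma_{<s}=\sigma_0+\dots+\sigma_{s-1}$ satisfies
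\[
\sigma_{<s}^2=W+E_s+(\text{terms of degree}>s\text{ in }p),
\]
with $E_s$ of degree $s$ in $p$. For $s=1$ this holds with $E_1=-W$. Since $\sigma_{<s}$ commutes with its own square and with $W$, we have $[\sigma_0,E_s]=0$. The coefficients of $E_s$ are thus cycles of degree $2s-2$ in $\End_R(L)$. For $s=1$ they are boundaries because each $q^\mu$ annihilates $\Gamma$. For $s>1$ they are boundaries because $\End_R(L)$ has no homology in positive degrees. So we can solve
\begin{equation}\label{eq:rec}
[\sigma_0,\sigma_1]=W,\qquad [\sigma_0,\sigma_s]=-\tfrac12\sum_{0<a<s}[\sigma_a,\sigma_{s-a}]\quad(s\geq 2)
\end{equation}
recursively. The process stops, because $\sigma_s$ raises the degree in $F$ by $2s-1$.

For the second part, Lemma~\ref{lem:key} lifts the isomorphism to a cycle $g\in\cP(F;F')$ of bidegree $(0,0)$. At $p=0$ this is a quasi-isomorphism of minimal free resolutions, and hence an isomorphism. The constant term of $g$ is therefore invertible, and so is $g$, by Remark~\ref{rmk:nil}.
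\end{proof}

\subsection{Comparison with pure spinor superfields}
\label{ssec:compare}
Write $\hat\lambda^\alpha$ for multiplication by $\lambda^\alpha$ on $\Gamma$. The pure spinor multiplet of $\Gamma$ is $A(\Gamma)=\Gamma\otimes\wedge[\theta]\otimes C^\infty(X)$. On $R\otimes A(\Gamma)$, its differential and its supersymmetry action combine into
\begin{equation}
\cT=(\hat\lambda-\lambda)^\alpha\frac{\partial}{\partial\theta^\alpha}-\gamma^\mu_{\alpha\beta}(\hat\lambda+\lambda)^\alpha\theta^\beta p_\mu ,
\qquad
\cT^2=\big(q^\mu(\lambda)-q^\mu(\hat\lambda)\big)p_\mu=W .
\end{equation}
Let $\cT_0=\hat\lambda^\alpha\partial/\partial\theta^\alpha$ and $\cT_1=\cT-\cT_0$. Choose a contraction $(\iota,\pi,h)$ of the Koszul complex $(\Gamma\otimes\wedge[\theta],\cT_0)$ onto its homology $F$, with $\iota\pi-1=[\cT_0,h]$ and with $h^2$, $h\iota$ and $\pi h$ all zero. The component-field multiplet of~\cite{EHSW} is obtained by homotopy transfer. That is, one applies the homological perturbation lemma to the differential $\cT+\delta$ on $K\otimes A(\Gamma)$, regarded as a perturbation of $\cT_0$.

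\begin{prop}\label{prop:compare}
For every choice of contraction, the component-field multiplet of $A(\Gamma)$ is a model of $\Gamma$. It is therefore isomorphic to the multiplet defined by any solution of~\eqref{eq:rec}.
\end{prop}

\begin{proof}
The operator $\delta$ commutes with $\iota$ and $\pi$ and anticommutes with $h$. Hence $h\delta h$, $h\delta\iota$ and $\pi\delta h$ vanish. The perturbed contraction is thus
\begin{equation}\label{eq:pert}
\iota'=\sum_{k\ge0}(h\cT_1)^k\iota,\qquad \pi'=\sum_{k\ge0}\pi(\cT_1h)^k,\qquad h'=\sum_{k\ge0}h(\cT_1h)^k,
\end{equation}
and the transferred differential is $\sigma+\delta$, with $\sigma=\pi\cT_1\iota'$.

These sums are finite on each element. Indeed, every term of $\cT_1$ contains $\lambda$ or $p$. If we apply a power of $h\cT_1$ or of $\cT_1h$ to an element of the Koszul complex of bidegree $(i,j)$, the coefficient of $\lambda^mp^s$ has bidegree $(i+2s,\,j+2s-m)$. It vanishes for large $m+s$, since homological degrees in the Koszul complex are bounded above and weights are bounded below. From $(\sigma+\delta)^2=0$ we now get $\sigma^2=W$.

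At $p=0$, the maps~\eqref{eq:pert} give a homotopy equivalence between $(F\otimes R,\sigma_0)$ and the Koszul complex of the sequence $\hat\lambda^\alpha-\lambda^\alpha$ on $R\otimes\Gamma$. This sequence is regular, with quotient $\Gamma$. So $(F\otimes R,\sigma_0)$ is a free resolution of $\Gamma$, and it is minimal because $\sigma_0$ has no constant term. The last assertion follows from Proposition~\ref{prop:free}.
\end{proof}

The statement about $\sigma_0$ is the form of Berkovits' conjecture established in~\cite[\S3.7]{EHSW}; see also~\cite{EHS}. Equation~\eqref{eq:rec} supplies the gauge transformations, the field equations and all other derivative terms, with no further reference to superspace.

\section{Interactions}
\label{sec:int}

\subsection{The scale-invariant case}
By a \emph{Lie bracket} on a module $\Gamma$ we mean an element of $\Hom_R(\wedge^2_R\Gamma,\Gamma)_0$ that satisfies the Jacobi identity. If $\cQ$ is a scale-invariant interaction on a model of $\Gamma$, then $\partial\ell_2=0$. By~\eqref{eq:van}, the class $[\ell_2]$ is a bilinear operation on $\Gamma$.

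\begin{thm}\label{thm:int}
Fix a model of $\Gamma$, and let $r$ be the length of the resolution.
\begin{enumerate}
\item The assignment $\cQ\mapsto[\ell_2]$ is a bijection from gauge equivalence classes of scale-invariant interactions to Lie brackets on $\Gamma$.
\item A term of $\ell_n$ with $s$ derivatives vanishes unless $n+2s\le r+2$.
\item On the model of Proposition~\ref{prop:compare}, the class attached to a Lie bracket is represented by the homotopy transfer of the dg Lie algebra $A(\Gamma)$.
\end{enumerate}
\end{thm}

\begin{proof}
Consider a term of an element of $\fX^a_n$ with $s$ derivatives, inputs of homological degrees $i_1,\dots,i_n$, and output of degree $i_0$. Counting degrees gives
\begin{equation}\label{eq:count}
i_0=n-1-a+2s+i_1+\dots+i_n .
\end{equation}
All of the $i_k$ lie between $0$ and $r$. This proves (2), and shows that $\fX^a_n=0$ for fixed $a$ and large $n$.

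In arity $n\ge2$, equation~\eqref{eq:int} reads
\begin{equation}\label{eq:obs}
\partial\ell_n+O_n=0,\qquad O_n=\tfrac12\sum_{k=2}^{n-1}[\ell_k,\ell_{n+1-k}]\in\fX^2_n .
\end{equation}
Suppose that it holds in all arities below $n$, and let $\cQ_{<n}=\sigma+\ell_2+\dots+\ell_{n-1}$. Since $W$ is central, the arity $n$ part of the identity $[\cQ_{<n},[\cQ_{<n},\cQ_{<n}]]=0$ says that $\partial O_n=0$. The isomorphism of Lemma~\ref{lem:key} respects composition, so the class of $O_3$ is the Jacobiator of $[\ell_2]$, up to sign. In particular, $[\ell_2]$ is a Lie bracket whenever $\cQ$ is an interaction. A gauge equivalence changes $\ell_2$ by a boundary, so the map in (1) is well defined.

Conversely, given a Lie bracket, choose a cocycle $\ell_2$ that represents it. The Jacobi identity makes $O_3$ exact. For $n\ge4$, the group $H^2(\fX_n)$ vanishes by~\eqref{eq:van}. So~\eqref{eq:obs} can be solved for all $n$, and the map is surjective.

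Now let $\cQ$ and $\cQ'$ induce the same bracket, and suppose that they agree in arities below $n$. Then $\ell_n-\ell'_n$ is a cocycle in $\fX^1_n$. It is exact by assumption if $n=2$, and by~\eqref{eq:van} if $n\ge3$. Write it as $\partial u$ with $u\in\fX^0_n$. Then $e^{\ad u}\cQ=\cQ-\partial u$ up to terms of arity greater than $n$, so $e^{\ad u}\cQ$ agrees with $\cQ'$ through arity $n$. After finitely many steps the two interactions coincide. This proves (1).

For (3), the bracket of $\Gamma$ and the products of the other factors make $K\otimes A(\Gamma)$ a Lie algebra. The differential $\cT+\delta$ is a derivation because the bracket is $\cO_Y$-bilinear. Transfer this structure along~\eqref{eq:pert} by the usual sum over trees~\cite[\S10.3]{LV}. The maps $\iota'$, $\pi'$ and $h'$ are $K$-linear, independent of $v$, translation-invariant and of weight zero. The transferred brackets $\ell_n$ therefore lie in $\fX^1_n$. They satisfy the $L_\infty$ relations with differential $\sigma+\delta$, and $\delta$ is a derivation of each of them, so they satisfy~\eqref{eq:obs}. Finally, $\ell_2=\pi'[\iota'(-),\iota'(-)]$. At $p=0$, this induces the given bracket on $(R\otimes\Gamma)/(\hat\lambda-\lambda)=\Gamma$.
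\end{proof}

\begin{rmk}
Scale-invariant interactions are the ones of lowest possible dimension. A cocycle in $\widetilde\fX^1_n$ of weight $j$ has homological degree $n-2+j$. For $n\ge2$ and $j>0$ it is exact, by Lemma~\ref{lem:key}. Higher-derivative corrections have $j<0$.
\end{rmk}

\subsection{Arbitrary multiplets and arbitrary couplings}
We now drop both the scale invariance of the interaction and the assumption that the multiplet is a model of a module. To any multiplet $(F,\sigma)$ we attach the dg $K$-module
\begin{equation}
M=\big(K\otimes\C[x]\otimes F,\ \sigma+\delta\big).
\end{equation}
This is the polynomial version of the module of derived invariants that inverts the pure spinor functor in~\cite{EHS}. It is free over the nonnegatively graded algebra $K$, on generators whose homological degrees are bounded below. It is therefore semifree, and its tensor powers and its $\Hom$ complexes over $K$ are the derived ones. By $\Hom_K$ we mean finite sums of bihomogeneous maps.

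\begin{thm}\label{thm:general}
For every multiplet and every $n\geq1$, the action of polydifferential operators on polynomial fields defines a quasi-isomorphism
\begin{equation}\label{eq:qi}
\cP(n)\longrightarrow\Hom_K(M^{\otimes_Kn},M)=\RHom_K\big(M\otimes_K^{\mathbb L}\dots\otimes_K^{\mathbb L}M,\,M\big),
\end{equation}
compatible with composition and permutations. It induces a bijection between gauge equivalence classes of interactions on $(F,\sigma)$ and gauge equivalence classes of $K$-multilinear $L_\infty$ structures on $M$ that extend its differential.
\end{thm}

\begin{proof}
An element of $\cP(n)$ acts $K$-multilinearly and commutes with $\delta$. So~\eqref{eq:qi} is an injective chain map, and it respects composition and permutations.

Every linear map $\C[x]^{\otimes n}\to\C[x]$ is given by a unique formal series in $p^{(1)},\dots,p^{(n)}$ with coefficients in $\C[x]$. In each bidegree, the target of~\eqref{eq:qi} is therefore the corresponding part of
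\[
\big(\Hom(F^{\otimes n},F)\otimes K\otimes\C[x]\big)[[p^{(1)},\dots,p^{(n)}]] .
\]
The commutator with $\delta$ acts on the coefficients of such a series as $d_K-v^\mu\partial/\partial x^\mu$. The commutator with $\sigma$ does not decrease the degree in the $p^{(a)}$, and does not increase the degree in $x$.

Filter by the degree in the $p^{(a)}$. This filtration is complete, and its graded pieces are finite-dimensional in each bidegree. Filter each graded piece further by the total degree $e$ in $x$ and $v$. What remains of the differential is
\[
-v^\mu\frac{\partial}{\partial x^\mu}+[\sigma_0,-] .
\]
Its anticommutator with $-x^\mu\partial/\partial v^\mu$ is multiplication by $e$. The part with $e>0$ is thus acyclic, while the part with $e=0$ is the associated graded of $\cP(n)$. So the cokernel of~\eqref{eq:qi} has a complete filtration with acyclic graded pieces, and is itself acyclic.

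The same argument applies to the $G$-invariant antisymmetric parts. The two kinds of structure in the statement are the Maurer--Cartan elements of $\prod_{n\ge2}\widetilde\fX_n$ and of the analogous dg Lie algebra of operations on $M$. Both dg Lie algebras are complete for the filtration by $n-1$, which starts in degree one. By the Goldman--Millson theorem~\cite{DR}, a filtered quasi-isomorphism of such dg Lie algebras is a bijection on gauge classes of Maurer--Cartan elements.
\end{proof}

For a model of $\Gamma$, the same Poincar\'e lemma shows that the inclusion $L\subset M$ of the elements independent of $x$ and $v$ is a quasi-isomorphism. In that case $M\simeq\Gamma$.

Theorem~\ref{thm:general} shows that local multilinear operations on a multiplet are governed by the derived tensor product over $K$. For the purpose of describing interactions, this is the product asked for in~\cite{EHS}. It is a local counterpart of the symmetric monoidal Koszul duality between $K$-modules and representations of $\ft$ that is recalled in the introduction of~\cite{CJPS}.

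\section{From Lie algebras to theories}
\label{sec:theories}

\subsection{Self-dual modules}
Let $\Gamma$ be a module, let $J=\Ann_R\Gamma$, and let $c$ be the codimension of $J$. Put
\begin{equation}
\omega=\Ext^c_R(R/J,R).
\end{equation}

\begin{lem}\label{lem:dual}
Let $C$ be a bounded complex of finitely generated free $R$-modules in nonnegative degrees, whose homology is annihilated by $J$. Then there is an isomorphism, natural in $C$,
\begin{equation}
H_{-c}\Hom_R(C,R)\cong\Hom_R(H_0(C),\omega).
\end{equation}
\end{lem}

\begin{proof}
For a finitely generated $R/J$-module $N$, we have $\Ext^i_R(N,R)=0$ for $i<c$. The functor $\Ext^c_R(-,R)$ is therefore left exact on such modules, and a free presentation over $R/J$ identifies it with $\Hom_R(-,\omega)$. Now use the spectral sequence $\Ext^i_R(H_j(C),R)\Rightarrow H_{-i-j}\Hom_R(C,R)$. The only term with $i+j\le c$ that can be nonzero is $\Ext^c_R(H_0(C),R)$, and no differential enters or leaves it.
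\end{proof}

The lemma applies to every tensor power of the resolution $L$, since multiplication by an element of $J$ is null-homotopic on $L$. A cycle $B\in\Hom_R(L\otimes_RL,R)$ of degree $-c$ thus has a class $\beta\colon\Gamma\otimes_R\Gamma\to\omega$. By naturality, $\beta$ is symmetric if $B$ is. Applying naturality to the chain maps $y\mapsto x\otimes y$, for $x\in L_0$, shows that the adjoint
\begin{equation}\label{eq:adj}
\Gamma\longrightarrow\Hom_R(\Gamma,\omega)=\Ext^c_R(\Gamma,R)
\end{equation}
of $\beta$ is the map induced on homology by the adjoint $L\to\Hom_R(L,R)$ of $B$.

\begin{dfn}
A \emph{metric} on a Cohen--Macaulay module $\Gamma$ is a homogeneous symmetric $R$-bilinear map $\beta\colon\Gamma\times\Gamma\to\omega$ for which~\eqref{eq:adj} is an isomorphism. A \emph{metric Lie algebra} is a Cohen--Macaulay module with a metric and a Lie bracket such that $\beta([a,b],e)=\beta(a,[b,e])$ for all $a,b,e\in\Gamma$.
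\end{dfn}

\subsection{Invariant pairings}
We first settle the free case. If a model has an invariant pairing, then $\sigma_0$ is skew-adjoint, so the $R$-bilinear extension of the pairing is a cycle in $\Hom_R(L\otimes_RL,R)$.

\begin{prop}\label{prop:pair}
Let $\Gamma$ be a module of codimension $c$.
\begin{enumerate}
\item If a model of $\Gamma$ has an invariant pairing, then $\Gamma$ is Cohen--Macaulay, the pairing has homological degree $-c$, and its class is a metric.
\item If $\Gamma$ is Cohen--Macaulay, every metric is the class of an invariant pairing on some model.
\item Given two models with invariant pairings, every isometry between the underlying modules is induced by an isomorphism of multiplets that preserves $\int_X\langle-,-\rangle$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The space $F$ is nonzero exactly in degrees $0,\dots,r$, so a nondegenerate pairing has degree $-r$. Invariance makes it an isomorphism of complexes between $L$ and a shift of $\Hom_R(L,R)$. Hence $\Ext^i_R(\Gamma,R)=0$ for $i\ne r$. Since $\Ext^c_R(\Gamma,R)\ne0$, we get $r=c$, and $\Gamma$ is Cohen--Macaulay by the Auslander--Buchsbaum formula. The same isomorphism of complexes shows that~\eqref{eq:adj} is bijective.

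(2) Let $(L,d_L)$ be a minimal free resolution, with $L=F\otimes R$. Represent $\beta$ by a cycle $B$, which we may take to be symmetric by averaging. Since $\Gamma$ is Cohen--Macaulay, $\Hom_R(L,R)$ is, up to a shift, a minimal free resolution of $\Ext^c_R(\Gamma,R)$. The adjoint of $B$ is a quasi-isomorphism of minimal resolutions, and so it is an isomorphism. Consequently $\langle-,-\rangle=B|_{\lambda=0}$ is a pairing on $F$.

Write $B(x,y)=\langle x,Ty\rangle$. The operator $T$ has bidegree $(0,0)$ and constant term $1$. It is self-adjoint because both forms are symmetric. By Remark~\ref{rmk:nil}, $U=T^{1/2}$ is a polynomial in $T$, so it is self-adjoint and $B(x,y)=\langle Ux,Uy\rangle$. Replace $d_L$ by $\sigma_0=Ud_LU^{-1}$, and transport the augmentation along $U$. Then $\sigma_0$ is skew-adjoint for $\langle-,-\rangle$, and the class of this pairing is $\beta$.

It remains to solve~\eqref{eq:rec} with skew-adjoint operators. Let $f^\dagger$ be the formal adjoint of $f$, which includes the substitution $p\mapsto-p$. The involution $f\mapsto-f^\dagger$ is an automorphism of the graded Lie algebra $\End(F)\otimes R[p]$, and it fixes $\sigma_0$ and $W$. If it fixes $\sigma_1,\dots,\sigma_{s-1}$, then it fixes the right-hand side of the equation for $\sigma_s$. We may then replace any solution $\sigma_s$ by $\frac12(\sigma_s-\sigma_s^\dagger)$.

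(3) Lift the isometry to an isomorphism $g$ of multiplets, using Proposition~\ref{prop:free}, and let $T=g^\dagger g$. This operator is self-adjoint. It commutes with $\sigma$, because $\sigma$ and $\sigma'$ are skew-adjoint. Let $\bar g$ and $\bar T$ be the induced maps on $\Gamma$. Then
\[
\beta(a,\bar Tb)=\beta'(\bar ga,\bar gb)=\beta(a,b),
\]
so $\bar T=1$. The chain map $T|_{p=0}-1$ is therefore null-homotopic. Since $L$ is minimal, it has no constant term. By Remark~\ref{rmk:nil}, $T^{-1/2}$ is a polynomial in $T$. It is self-adjoint, commutes with $\sigma$, and induces the identity on $\Gamma$. The isomorphism $gT^{-1/2}$ has the required properties.
\end{proof}

\subsection{The classification of actions}
We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a module of codimension $c$.
\begin{enumerate}
\item If a model of $\Gamma$ carries a scale-invariant theory, then $\Gamma$ is Cohen--Macaulay, and the classes of $\ell_2$ and of the pairing make it a metric Lie algebra.
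\item Every metric Lie algebra arises in this way. If its metric has weight $-w$, the pairing has ghost degree $c-w$.
\item Two such theories are canonically equivalent if and only if their metric Lie algebras are isomorphic.
\item The action~\eqref{eq:action} is a polynomial of degree at most $c+3$ in the fields. More precisely, a monomial with $s$ derivatives and $n$ fields of homological degrees $i_1,\dots,i_n$ satisfies
\begin{equation}\label{eq:bound}
n+2s+i_1+\dots+i_n=c+3 .
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Fix a model with an invariant pairing, and let $\beta$ be the metric given by Proposition~\ref{prop:pair}(1). We begin by computing the low cohomology of the Hamiltonian subalgebra $\fH$.

Since $\sigma$ is skew-adjoint, the identification~\eqref{eq:func} turns $\partial$ into the operator that precomposes a functional with $\sigma$ in each of its $n+1$ arguments, up to an overall sign. This operator commutes with $S_{n+1}$. Antisymmetrization over $S_{n+1}$ therefore exhibits $\fH_n$ as a direct summand of the complex $\fX_n$. By~\eqref{eq:van},
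\begin{equation}\label{eq:vanH}
H^a(\fH_n)=0\quad\text{for }a<n-1,\qquad H^{n-1}(\fH_n)\subset\Hom_R(\wedge^n_R\Gamma,\Gamma)_0 .
\end{equation}

To identify this subspace, let $f\in\cP(n)$ be a cycle of homological degree zero, with class $\bar f$. At zero momentum, its functional is the composite of the chain map $f|_{p=0}\otimes1\colon L^{\otimes(n+1)}\to L^{\otimes2}$ with the pairing. By the naturality in Lemma~\ref{lem:dual}, the class of this composite is $\beta(\bar f(-,\dots,-),-)$. This class determines $\bar f$, since $\beta$ is a metric. Both the restriction to zero momentum and the isomorphism of Lemma~\ref{lem:dual} commute with $S_{n+1}$. Hence $H^{n-1}(\fH_n)$ consists of those $\bar f$ for which $\beta(\bar f(-,\dots,-),-)$ is totally antisymmetric. For $n=2$, these are the antisymmetric operations that leave $\beta$ invariant. Together with Theorem~\ref{thm:int}, this proves (1).

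For (2), Proposition~\ref{prop:pair}(2) provides a model with an invariant pairing of class $\beta$. The pairing has bidegree $(-c,-w)$, and hence ghost degree $c-w$. By the preceding paragraph, the bracket is represented by a cocycle $\ell_2\in\fH^1_2$. We now solve~\eqref{eq:obs} inside the Lie subalgebra $\fH$. The class of $O_3$ vanishes in $H^2(\fX_3)$ by the Jacobi identity, so it vanishes in the summand $H^2(\fH_3)$. The later obstructions vanish by~\eqref{eq:vanH}.

For (3), a canonical equivalence induces an isomorphism of metric Lie algebras, by the compatibility statements in Lemmas~\ref{lem:key} and~\ref{lem:dual}. Conversely, suppose that such an isomorphism is given. By Proposition~\ref{prop:pair}(3), we may assume that the two theories have the same multiplet, the same pairing and the same bracket on $\Gamma$. If they agree in arities below $n$, then $\ell_n-\ell'_n$ is a cocycle in $\fH^1_n$. By~\eqref{eq:vanH} it equals $\partial u$ for some $u\in\fH^0_n$; for $n=2$ this uses the equality of the brackets. Applying $e^{\ad u}$ makes the theories agree through arity $n$, and the process stops by~\eqref{eq:count}.

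Finally, (4) is~\eqref{eq:count} for $\ell_{n-1}$, whose output has degree $c-i_n$.
\end{proof}

By Theorem~\ref{thm:int}(3), the interaction underlying this theory agrees, up to field redefinitions, with the one transferred from the pure spinor superfield. No measure on pure spinor space is needed to construct the action.

For quotient rings, the theorem turns the Gorenstein criterion of~\cite[\S4]{EHSW} into an equivalence that includes the dynamics.

\begin{cor}\label{cor:ring}
Suppose that $G$ has no nontrivial characters. Let $R/J$ be a nonzero graded equivariant quotient of $\cO_Y$, and let $\fh\ne0$ be a finite-dimensional vector space with trivial $G$-action. Some model of $\Gamma=R/J\otimes\fh$ has an invariant pairing if and only if $R/J$ is Gorenstein. In that case, scale-invariant theories on models of $\Gamma$, up to canonical equivalence, correspond to isomorphism classes of Lie brackets on $\fh$ with a nondegenerate invariant symmetric form.
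\end{cor}

\begin{proof}
If there is an invariant pairing, then $R/J$ is Cohen--Macaulay and $\Gamma\cong\omega\otimes\fh^\vee$ up to a shift. Comparing numbers of generators shows that $\omega$ is cyclic, so $R/J$ is Gorenstein. Conversely, if $R/J$ is Gorenstein, choose a generator of $\omega$; it is $G$-invariant. A metric is then a homogeneous invertible symmetric matrix over $R/J$, and such a matrix is constant. Brackets and automorphisms of weight zero are constant as well. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Gorenstein nilpotence varieties}
\label{sec:gor}

The multiplet of $\cO_Y$ itself is called the canonical multiplet~\cite{CJPS}. By Corollary~\ref{cor:ring}, it has an action exactly when $\cO_Y$ is Gorenstein. This happens whenever the $q^\mu$ form a regular sequence. In that case $L=K$, and $\sigma=d_K+v^\mu p_\mu$ defines a model, so the multiplet is the de Rham complex and has no local degrees of freedom.

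Two further Gorenstein examples are known~\cite[\S4.5]{EHSW}. For ten-dimensional $\cN=(1,0)$ supersymmetry, $c=5$ and the resolution ends in $R(-8)$. For eleven-dimensional $\cN=1$ supersymmetry, $c=9$ and the resolution ends in $R(-16)$; see also~\cite{CNT}. Other physical examples are tabulated in~\cite{HRSW}. We show that there are no more, for any dimension $d\geq 3$ and any number of supercharges.

\begin{thm}\label{thm:gor}
Let $\ft$ be the supertranslation algebra of a complex super-Poincar\'e algebra in dimension $d\ge3$. If $\cO_Y$ is Gorenstein and is not a complete intersection, then, up to chirality, either $d=10$ and $\cN=(1,0)$, or $d=11$ and $\cN=1$.
\end{thm}

\subsection{A criterion}
Recall from~\cite[\S3.4]{EHSW} that $\ft_1$ is built from spin representations tensored with multiplicity spaces $U$. For $d\equiv1,2,3\bmod8$ these spaces are orthogonal, and for $d\equiv5,6,7\bmod8$ they are symplectic. For $d\equiv2,6\bmod8$ there is one for each chirality, and opposite chiralities have zero bracket. For $d\equiv0\bmod4$ we have $\ft_1=S_+\otimes U\oplus S_-\otimes U^\vee$, and only opposite chiralities have nonzero bracket. In this last case we regard every subspace of $U$ as isotropic.

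For $Q\in\ft_1$, let $N_Q\subset V$ be the annihilator of $Q$ under Clifford multiplication. The component of $[Q,Q']$ along $y\in V$ is obtained by pairing $Q'$ nondegenerately with $y\cdot Q$. The differential of $q\colon\ft_1\to V$ at $Q$ therefore has rank $d-\dim N_Q$. This rank is the number of invariant directions of $Q$, as studied in~\cite{ES,NV}.

\begin{lem}\label{lem:kunz}
If $\cO_Y$ is Gorenstein and some $Q\in Y$ has $\dim N_Q\le1$, then $\cO_Y$ is a complete intersection.
\end{lem}

\begin{proof}
Since $V$ is irreducible, the $d$ quadrics $q^\mu$ are linearly independent, and so they generate their ideal minimally. Since $\cO_Y$ is Cohen--Macaulay, $Y$ has the same codimension $c\le d$ at every point. The tangent space at $Q$ has codimension at least $d-1$, so $c\ge d-1$. By a theorem of Kunz~\cite{Kunz}, the quotient of a regular local ring by an ideal of codimension $c$ with $c+1$ minimal generators is never Gorenstein. Hence $c=d$.
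\end{proof}

\subsection{Proof of Theorem~\ref{thm:gor}}
Let $m=\lfloor d/2\rfloor$. We realize spinors in the exterior algebra on $e^1,\dots,e^m$, and for even $d$ we take $S_+$ to consist of the even forms. We may assume that $S_+$ occurs in $\ft_1$. A vector acts as $\iota_a+\xi\wedge{}+t(-1)^{\deg}$, the sum of a contraction, a multiplication, and a multiple of the parity operator. The last term is present only for odd $d$. The annihilator of the spinor $1$ is the $m$-dimensional space of contractions.

Suppose that the $\psi_k$ are spinors, all in $S_+$ if $d$ is even, and that the $u_k$ form a basis of an isotropic subspace of $U$. Then $Q=\sum_k\psi_k\otimes u_k$ lies in $Y$, and $N_Q$ is the intersection of the annihilators of the $\psi_k$. We now exhibit a point with $\dim N_Q\le1$ in all but seven cases.

\begin{itemize}
\item For $d=3$ and $\cN\ge2$, take $Q=1\otimes u$ with $u$ null. Then $\dim N_Q=1$.

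\item For $d=4,5$ with $\cN\ge2$, and for $d=6$ with $\cN_+\ge2$, there is an isotropic plane in $U$. Take $Q=1\otimes u_1+e^1e^2\otimes u_2$. Then $\dim N_Q=m-2\le1$.

\item For $d=6,10$ with both chiralities present, take $Q=1\otimes u_++e^1\cdots e^m\otimes u_-$. Both spinors are pure, so each summand squares to zero, and $Q\in Y$. No nonzero contraction annihilates the top form, so $N_Q=0$.

\item For $d=7$, take $Q=(1+e^1e^2e^3)\otimes u$. If a vector annihilates this spinor, the components of form degree $0$, $1$ and $2$ give $t=0$, $\xi=0$ and $a=0$. Thus $N_Q=0$.

\item For $d\ge8$, let $\psi=1+\eta$ with $\eta=e^1e^2(e^3e^4+e^5e^6+\cdots)$, where the sum uses as many variables as possible. If a vector annihilates $\psi$, the components of form degree $0$, $1$ and $3$ give $t=0$, $\xi=0$ and $\iota_a\eta=0$. The last equation has at most a one-dimensional space of solutions. So $Q=\psi\otimes u$ has $\dim N_Q\le1$, and it lies in $Y$ if $u$ is isotropic. Such a $u\neq0$ exists unless $U$ is orthogonal of dimension one.

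In that remaining case, $Q$ still lies in $Y$ provided that $m\ge6$. Indeed, the components of $[Q,Q]$ are then proportional to the top-degree coefficients of the forms $\psi\wedge(y\cdot\psi)$, for $y\in V$. The terms quadratic in $\eta$ vanish, since $\eta\wedge\eta=0$ and $\eta\wedge\iota_a\eta=\frac12\iota_a(\eta\wedge\eta)=0$. The other terms have degree at most five.
\end{itemize}

By Lemma~\ref{lem:kunz}, only minimal supersymmetry in dimensions $3,4,5,6,9,10$ and $11$ is left. Three of these cases are excluded by the resolutions in~\cite{EHSW}. For $d=3$ and $d=6$ the Betti numbers are $(1,3,2)$ and $(1,6,8,3)$, so the last module does not have rank one. For $d=4$ the resolution has length three and $Y$ has codimension two, so $\cO_Y$ is not Cohen--Macaulay.

Finally, let $d=5$ or $9$. The algebra is the dimensional reduction of the minimal algebra in dimension $d+1=2k$, and it is obtained by omitting the quadric $q^{d+1}$ in an orthonormal basis. In dimensions six and ten one has the Fierz identity $\sum_{\mu=1}^{d+1}(q^\mu)^2=0$. Thus $q^{d+1}$ is a nonzero nilpotent element of $\cO_Y$, and $Y$ has the same points as the nilpotence variety in dimension $2k$.

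That variety has codimension $k$, and each of its nonzero points is annihilated by exactly an isotropic $k$-plane in $\C^{2k}$. Such a plane cannot lie in the nondegenerate hyperplane $V$. Hence $\dim N_Q=k-1$, and the differential of $q$ has rank $k$ at every nonzero $Q\in Y$. So $Y$ is smooth away from the origin. A generically reduced Cohen--Macaulay ring is reduced, and therefore $\cO_Y$ is not Cohen--Macaulay. \qed

\begin{cor}
For $d\ge3$, with $G$ the Lorentz group, the canonical multiplet has an invariant pairing of ghost degree $-3$ if and only if $d=3$ and $\cN\ge3$, or $d=10$ and $\cN=(1,0)$ up to chirality.
\end{cor}

\begin{proof}
The ghost degree $c-w$ is $-d$ for a complete intersection, $-3$ in the ten-dimensional case, and $-7$ in the eleven-dimensional case. It remains to decide when $Y$ has codimension three for $d=3$. Here $Y$ consists of the linear maps $\C^2\to\C^{\cN}$ with isotropic image. At points of rank two we have $N_Q=0$, so $Y$ has codimension three there. The points of rank at most one form a set of codimension $\cN$ if $\cN\ge2$, and of codimension two if $\cN=1$.
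\end{proof}

\section{Examples}
\label{sec:ex}

The theories in this section are mostly familiar. They show how the existence and uniqueness of a supersymmetric action reduce to short calculations on $Y$.

\subsection{Ten and eleven dimensions}
For ten-dimensional $\cN=(1,0)$ supersymmetry, let $\Gamma=\cO_Y\otimes\fh$. For a Lie algebra $\fh$, the transferred interaction is that of super Yang--Mills theory~\cite[\S5]{EHSW}. By Corollary~\ref{cor:ring}, these are the only scale-invariant theories on this field content. We may take $G$ to be trivial, so Lorentz invariance of the interaction, up to field redefinitions, is a conclusion rather than a hypothesis. Dimensional reduction changes neither $R$ nor $\Gamma$, and so the same classification holds for maximally supersymmetric Yang--Mills theory in every lower dimension.

Theorem~\ref{thm:main} also shows that the transferred structure, including its closure terms, becomes Hamiltonian after a field redefinition. Up to such a redefinition, this explains the duality observed in~\cite{AKLL} as a consequence of the Gorenstein property.

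In eleven dimensions the pairing has ghost degree $-7$ and even intrinsic parity. Every Lie algebra $\fh$ with a nondegenerate invariant form thus gives a local polynomial $\Z/2$-graded BV action for $\dim\fh$ copies of the linearized supergravity multiplet, with $32$ rigid supersymmetries. Its interaction is of Yang--Mills type, and is not the gravitational one.

\subsection{Three-dimensional $\cN=4$ Chern--Simons-matter theories}
Here $\ft_1=S\otimes U_A\otimes U_B$, with all three factors of dimension two. The scheme $Y$ is a complete intersection with $c=3$ and $\omega=\cO_Y(6)$. It is generically smooth, and hence reduced. It has two components $Y_A$ and $Y_B$, where $Y_A$ consists of the tensors $z\otimes u$ with $z\in S\otimes U_B$ and $u\in U_A$. This component is the nilpotence variety of six-dimensional $\cN=(1,0)$ supersymmetry.

Let $M_k\subset\C[z,u]$ be spanned by the monomials with $\deg_u-\deg_z=k$, and give $z$ weight zero and $u$ weight one. Then $M_0=\cO_{Y_A}$ and $\Hom_{M_0}(M_k,M_l)=M_{l-k}$. The module $M_1$ is the Cohen--Macaulay module of the hypermultiplet, and $M_2$ is the canonical module of $Y_A$~\cite[\S\S4.3, 6.2, 6.4]{EHSW}.

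The module $\Ext^3_R(M_0,R)=\Hom_R(M_0,\omega)$ is generated in weight $-4$. We therefore get an embedding $\nu\colon M_2\to\cO_Y$ of weight zero, whose image is the ideal of $Y_B$. Since $Y$ is reduced, the composite $M_2\to\cO_Y\to M_0$ is nonzero. It is multiplication by some nonzero $\Delta\in M_{-2}$.

Let $(\fh,\kappa)$ be a Lie algebra with a nondegenerate invariant form, and let $(Z,\Omega)$ be a symplectic representation of $\fh$. The module
\begin{equation}
\Gamma=(\cO_Y\otimes\fh)\oplus(M_1\otimes\Pi Z)
\end{equation}
describes Chern--Simons gauge fields and hypermultiplets. It has a metric for which the two summands are orthogonal and
\begin{equation}
\beta(fh,f'h')=ff'\,\kappa(h,h'),\qquad\beta(m\zeta,m'\zeta')=\nu(mm')\,\Omega(\zeta,\zeta').
\end{equation}
Here $w=6$, so the pairing has ghost degree $-3$.

Suppose that a bracket on $\Gamma$ extends the bracket of $\fh$ and its action on $Z$. Invariance of $\beta$ then forces
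\begin{equation}
[m\zeta,m'\zeta']=\nu(mm')\,\mu(\zeta,\zeta'),\qquad\text{where}\quad\kappa(h,\mu(\zeta,\zeta'))=\Omega(h\zeta,\zeta').
\end{equation}
The Jacobi identities that involve $\fh$ hold by equivariance. On three elements of the second summand, the Jacobiator is
\begin{equation}
\Delta\,mm'm''\otimes\big(\mu(\zeta,\zeta')\zeta''+\mu(\zeta',\zeta'')\zeta+\mu(\zeta'',\zeta)\zeta'\big).
\end{equation}
Since $\C[z,u]$ is a domain, this vanishes identically exactly when $\fh\oplus\Pi Z$ is a super Lie algebra.

By Theorem~\ref{thm:main}, this condition is necessary and sufficient for a scale-invariant supersymmetric coupling to exist, and the coupling is then unique up to canonical equivalence. It is the fundamental identity of Gaiotto and Witten~\cite{GW}, obtained here without an ansatz for the action. The scalars have homological degree zero and the fermions degree one. Equation~\eqref{eq:bound} then allows the terms $\phi^2\psi^2$ and $\phi^6$, and the sextic potential of these theories shows that the bound $c+3$ is attained. Pure spinor actions for the related models with $\cN=6$ and $\cN=8$ were given by Cederwall~\cite{Ced3d}.

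\subsection{Outro}
All of our statements are classical and perturbative, and are made over $\C$. We have not considered reality conditions or ellipticity. Theorem~\ref{thm:main} concerns multiplets that come from a single module and couplings of the lowest dimension. Theorem~\ref{thm:general} describes the interactions in the remaining cases, but there the higher $\Ext$ groups contribute and the answer is no longer a strict algebraic structure. It would be interesting to know which dg modules admit a similarly rigid description of their actions. Yang--Mills theories with four or eight supercharges are the natural cases to examine first.

\begin{thebibliography}{99}

\bibitem{AKLL} V.~Alexandrov, D.~Krotov, A.~Losev and V.~Lysov, \emph{On pure spinor superfield formalism}, arXiv:0705.2191.

\bibitem{BaH} G.~Barnich and M.~Henneaux, \emph{Consistent couplings between fields with a gauge freedom and deformations of the master equation}, Phys. Lett. B \textbf{311} (1993), 123--129.

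\bibitem{Ber01} N.~Berkovits, \emph{Covariant quantization of the superparticle using pure spinors}, arXiv:hep-th/0105050.

\bibitem{Ber02} N.~Berkovits, \emph{Towards covariant quantization of the supermembrane}, arXiv:hep-th/0201151.

\bibitem{BCLP} B.~Briggs, J.~C.~Cameron, J.~C.~Letz and J.~Pollitz, \emph{Koszul homomorphisms and universal resolutions in local algebra}, arXiv:2310.08400.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem{Bur} J.~Burke, \emph{Higher homotopies and Golod rings}, arXiv:1508.03782.

\bibitem{Ced3d} M.~Cederwall, \emph{Superfield actions for $N=8$ and $N=6$ conformal theories in three dimensions}, arXiv:0809.0318.

\bibitem{Ced} M.~Cederwall, \emph{Pure spinor superfields -- an overview}, arXiv:1307.1762.

\bibitem{CJPS} M.~Cederwall, S.~Jonsson, J.~Palmkvist and I.~Saberi, \emph{Canonical supermultiplets and their Koszul duals}, arXiv:2304.01258.

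\bibitem{CNT} M.~Cederwall, B.~E.~W.~Nilsson and D.~Tsimpis, \emph{Spinorial cohomology and maximally supersymmetric theories}, arXiv:hep-th/0110069.

\bibitem{DR} V.~A.~Dolgushev and C.~L.~Rogers, \emph{A version of the Goldman--Millson theorem for filtered $L_\infty$-algebras}, J. Algebra \textbf{430} (2015), 260--302.

\bibitem{EHSW} R.~Eager, F.~Hahner, I.~Saberi and B.~R.~Williams, \emph{Perspectives on the pure spinor superfield formalism}, arXiv:2111.01162.

\bibitem{ENSW} R.~Eager, S.~Noja, R.~Senghaas and J.~Walcher, \emph{Adinkras and pure spinors}, arXiv:2404.07167.

\bibitem{NV} R.~Eager, I.~Saberi and J.~Walcher, \emph{Nilpotence varieties}, arXiv:1807.03766.

\bibitem{Eis} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem{EHS} C.~Elliott, F.~Hahner and I.~Saberi, \emph{The derived pure spinor formalism as an equivalence of categories}, SIGMA \textbf{19} (2023), 022, arXiv:2205.14133.

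\bibitem{ES} C.~Elliott and P.~Safronov, \emph{Topological twists of supersymmetric algebras of observables}, arXiv:1805.10806.

\bibitem{GW} D.~Gaiotto and E.~Witten, \emph{Janus configurations, Chern--Simons couplings, and the theta-angle in $\cN=4$ super Yang--Mills theory}, arXiv:0804.2907.

\bibitem{HNSW} F.~Hahner, S.~Noja, I.~Saberi and J.~Walcher, \emph{Six-dimensional supermultiplets from bundles on projective spaces}, arXiv:2206.08388.

\bibitem{HRSW} F.~Hahner, S.~Raghavendran, I.~Saberi and B.~R.~Williams, \emph{Local superconformal algebras}, arXiv:2410.08176.

\bibitem{HS} O.~Hul\'ik and R.~Senghaas, \emph{From pure spinor modules to superspace superfields}, arXiv:2611.18556.

\bibitem{Jon} S.~Jonsson, \emph{(Twisted) canonical supermultiplets and their resolutions as open-closed homotopy algebras}, arXiv:2408.15102.

\bibitem{Kunz} E.~Kunz, \emph{Almost complete intersections are not Gorenstein rings}, J. Algebra \textbf{28} (1974), 111--115.

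\bibitem{LV} J.-L.~Loday and B.~Vallette, \emph{Algebraic operads}, Springer, 2012.

\bibitem{MS} M.~Movshev and A.~Schwarz, \emph{On maximally supersymmetric Yang--Mills theories}, arXiv:hep-th/0311132.

\bibitem{Sha} J.~Shamash, \emph{The Poincar\'e series of a local ring}, J. Algebra \textbf{12} (1969), 453--470.

\end{thebibliography}

\end{document}
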